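\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Talagrand's inequality under a Lyapunov condition]{A short proof of Talagrand's transportation inequality under a Lyapunov condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattiaux, Guillin and Wu proved that a quadratic Lyapunov condition implies Talagrand's transportation inequality, and also the logarithmic Sobolev inequality when the curvature is bounded below. We give a short proof of their theorem. The transportation inequality follows by iterating a weighted Poincar\'e inequality. No Hamilton--Jacobi equation, restricted logarithmic Sobolev inequality or Gaussian integrability is needed.
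\end{abstract}

\maketitle

\section{\bf Introduction and main results.}

Since the work of Marton \cite{Mar} and Talagrand \cite{Tal}, bounding a transportation cost by a relative entropy has been a standard route to concentration of measure. The quadratic cost is of special interest, because it yields Gaussian concentration independently of the dimension. We first fix the notation.

Let $E$ be a complete connected Riemannian manifold of finite dimension, with distance $d$ and volume $dx$. Let $\mu=Z^{-1}e^{-V}dx$ be a probability measure with $V\in C^2$, and put
$$\LL=\Delta-\nabla V\cdot\nabla,\qquad \EE(g)=\int|\nabla g|^2d\mu,\qquad \rho=d(\cdot,x_0),$$
where $x_0\in E$ is fixed. For a cost $k\ge0$ on $E\times E$, write $\TT_k(\nu,\mu)$ for the infimum of $\int k\,d\pi$ over the couplings $\pi$ of $(\nu,\mu)$, and set $W_2^2=\TT_{d^2}$. The relative entropy $H(\nu|\mu)$ equals $\int\log\frac{d\nu}{d\mu}\,d\nu$ if $\nu\ll\mu$, and $+\infty$ otherwise. Talagrand's inequality $W_2H(C)$ states that
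$$W_2^2(\nu,\mu)\le 2C\,H(\nu|\mu)$$
for every probability measure $\nu$. The logarithmic Sobolev inequality $LSI(C)$ states that
$$\Ent_\mu(g^2):=\int g^2\log\frac{g^2}{\mu(g^2)}\,d\mu\le 2C\,\EE(g)$$
for every locally Lipschitz $g\in L^2(\mu)$.

Otto and Villani \cite{OV} showed that $LSI$ implies $W_2H$, and Bobkov, Gentil and Ledoux \cite{BGL01} gave a proof based on the Hamilton--Jacobi equation. Cattiaux and Guillin \cite{CG} observed that this proof needs $LSI$ only for a restricted class of functions, and showed that $W_2H$ is strictly weaker than $LSI$. This led to the following criterion, which is the subject of this note.

\begin{theorem}[Cattiaux--Guillin--Wu \cite{CGW}]\label{main}
Assume that a locally Lipschitz function $U$ and constants $b,c>0$ satisfy
\begin{equation}\label{lyap}
\LL U+|\nabla U|^2\le -c\rho^2+b
\end{equation}
in the sense of distributions.
\begin{enumerate}
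\item Then $\mu$ satisfies $W_2H(C)$ for some $C>0$.
\item If in addition $\mathrm{Ric}+\mathrm{Hess}\,V\ge K\,\mathrm{Id}$ for some $K\le0$, then $\mu$ satisfies $LSI(C')$ for some $C'>0$.
\end{enumerate}
\end{theorem}

This covers the condition $\LL W\le(-c\rho^2+b)W$ for a $C^2$ function $W\ge1$, since $U=\log W$ satisfies $\LL U+|\nabla U|^2=\LL W/W$.

The difficulty lies in part (1). In \cite{CGW} a restricted $LSI$ is proved by truncation. This uses an entropy bound for bounded functions from \cite{CG}, and the Gaussian integrability of $\mu$, which is itself drawn from two other transportation inequalities. The Hamilton--Jacobi method then gives $W_2H$. The shortest proof we know is that of Liu \cite[Section 4.1]{Liu17}. It does without Gaussian integrability, but it still differentiates along the Hamilton--Jacobi semigroup, splits an entropy along a level set, and integrates a differential inequality from a last crossing time. One can also combine the transportation-information inequality of \cite[Section 7]{Liu20} with the theorem of \cite{GLWW} that this inequality implies $W_2H$.

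We replace these steps by the next statement, whose proof takes a few lines. Call a cost $k\ge0$ \emph{admissible} if it is locally Lipschitz, vanishes on the diagonal, and tends to $\infty$ as $d(x,y)\to\infty$. Its upper slope in the first variable is
$$s_k(x,y)=\limsup_{z\to x}\frac{[k(z,y)-k(x,y)]_+}{d(z,x)}.$$

\begin{proposition}\label{halving}
Let $\mu\ll dx$ be any probability measure, and let $\omega\ge0$ be a measurable function such that
\begin{equation}\label{wp}
\Var_\mu(g)\le\int\omega\,|\nabla g|^2d\mu
\end{equation}
for all bounded locally Lipschitz $g$. If $k$ is admissible and
\begin{equation}\label{slope}
\omega(x)\,s_k(x,y)^2\le 1-e^{-k(x,y)}\qquad(x,y\in E),
\end{equation}
then $\TT_k(\nu,\mu)\le H(\nu|\mu)$ for every probability measure $\nu$.
\end{proposition}

The Lyapunov condition gives \eqref{wp} with $\omega$ a multiple of $(1+\rho)^{-2}$. For this weight, a small multiple of $\min\{4d^2(x,y),\rho^2(x)+\rho^2(y)\}$ satisfies \eqref{slope}, and this cost is comparable to $d^2$. That is the whole proof of part (1). The argument of \cite{CGW} for part (2) is already short, and we keep it with minor changes.

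\begin{remark}
Several of the ideas come from earlier work.
\begin{enumerate}
\item For $\omega=4$, \eqref{slope} is the condition on the cost in Maurey's proof of property $(\tau)$ for the exponential law \cite{Mau}. See also Lehec \cite{Leh}, who derives the symmetric property $(\tau)$ of the Gaussian law from a Poincar\'e inequality.
\item Applying a Poincar\'e inequality to $e^{f/2},e^{f/4},\dots$ is the method of Aida and Stroock \cite{AS} for exponential integrability. We apply it to infimum convolutions, and so reach the dual inequality of Bobkov and G\"otze \cite{BG}. To our knowledge this use of the method is new.
\item The idea of obtaining $W_2H$ from a weighted Poincar\'e inequality is due to Gozlan \cite{Goz}; see also \cite[Section 4.3]{CGW}. He works on $\R^n$ with one weight for each coordinate, and relies on the transportation theorem of \cite{BGL01}. We do not use that theorem, and recover it in Corollary \ref{bgl}.
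\end{enumerate}
\end{remark}

Section 2 records two by-products. Section 3 contains the complete proof and is independent of Sections 2 and 4. Section 4 concerns the transportation-information inequality.

\section{Corollaries}

\subsection*{The Poincar\'e inequality and a quadratic-linear cost}

A constant weight gives an explicit form of the implication from the Poincar\'e inequality to a transportation inequality in \cite[Corollary 5.1]{BGL01}.

\begin{corollary}\label{bgl}
If $\Var_\mu(g)\le C_P\,\EE(g)$ for all bounded locally Lipschitz $g$, then $\TT_k(\cdot,\mu)\le H(\cdot|\mu)$ for
$$k(x,y)=2\log\cosh\frac{d(x,y)}{2\sqrt{C_P}}.$$
\end{corollary}

\begin{proof}
We have $C_P\,s_k^2\le\tanh^2\big(d/(2\sqrt{C_P})\big)=1-e^{-k}$, so Proposition \ref{halving} applies.
\end{proof}

\subsection*{Bounded perturbations}

Stability under a bounded change of density is studied in \cite{GRS,Liu17}. Under \eqref{lyap} it can be read off from our proof.

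\begin{corollary}
Assume \eqref{lyap}, and let $A$ be the constant of Lemma \ref{weighted}. If $p$ is a probability density with respect to $\mu$ and $\theta=\sup p/\inf p<\infty$, then $p\mu$ satisfies $W_2H(32\theta A)$.
\end{corollary}

\begin{proof}
Since $\Var_{p\mu}(g)\le(\sup p)\Var_\mu(g)$, the measure $p\mu$ satisfies \eqref{wp} with $\omega=\theta A(1+\rho)^{-2}$. Apply Lemma \ref{cost} with $\theta A$ in place of $A$, and then Proposition \ref{halving}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Three lemmas}

The first lemma is the usual integrated form of a Lyapunov condition \cite{BBCG,CGW}. We include its proof.

\begin{lemma}\label{hardy}
Under \eqref{lyap}, every locally Lipschitz $g\in L^2(\mu)$ satisfies
$$c\int\rho^2g^2d\mu\le\EE(g)+b\int g^2d\mu .$$
\end{lemma}

\begin{proof}
As $U$ is locally Lipschitz, \eqref{lyap} means that
$$\int(c\rho^2-b)h\,dx\le\int\big(\nabla U\cdot(\nabla h+h\nabla V)-h|\nabla U|^2\big)dx$$
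for all smooth $h\ge0$ with compact support. By mollification, $h$ need only be Lipschitz. If $g$ has compact support, the choice $h=g^2e^{-V}/Z$ gives
$$\int(c\rho^2-b)g^2d\mu\le\int\big(2g\nabla U\cdot\nabla g-g^2|\nabla U|^2\big)d\mu\le\EE(g).$$
In general, apply this to $g_n=g\min\{1,(n-\rho)_+\}$ and let $n\to\infty$. Indeed $g_n^2\uparrow g^2$ and $|\nabla g_n|\le|\nabla g|+|g|\mathbf 1_{\{\rho\ge n-1\}}$, where the last term tends to $0$ in $L^2(\mu)$.
\end{proof}

A change of function, followed by the localization argument of \cite{BBCG}, moves the weight to the gradient.

\begin{lemma}\label{weighted}
Under \eqref{lyap}, there is $A\ge1$ such that every locally Lipschitz $g\in L^2(\mu)$ satisfies
$$\Var_\mu(g)\le A\int\frac{|\nabla g|^2}{(1+\rho)^2}\,d\mu .$$
\end{lemma}

\begin{proof}
Put $r=1+\rho$. Since $|\nabla(g/r)|^2\le2(|\nabla g|^2+g^2)/r^2$, Lemma \ref{hardy} applied to $g/r$ gives
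$$\int\frac{c\rho^2-b-2}{r^2}\,g^2d\mu\le2\int\frac{|\nabla g|^2}{r^2}\,d\mu .$$
The fraction on the left is at least $-b-2$ everywhere, and at least $c/2$ outside some ball. Let $\Omega$ be a bounded connected open set with smooth boundary containing that ball ($\Omega=E$ if $E$ is compact). Then
$$\frac c2\int g^2d\mu\le2\int\frac{|\nabla g|^2}{r^2}\,d\mu+\Big(\frac c2+b+2\Big)\int_\Omega g^2d\mu .$$
Subtracting a constant from $g$, we may assume that $\int_\Omega g\,dx=0$. As $V$ and $r$ are bounded on $\Omega$, the classical Poincar\'e--Wirtinger inequality on $\Omega$ gives $\int_\Omega g^2d\mu\le\kappa\int_\Omega r^{-2}|\nabla g|^2d\mu$, with $\kappa$ independent of $g$. Since $\Var_\mu(g)\le\int g^2d\mu$, the lemma follows.
\end{proof}

The last lemma uses only the triangle inequality.

\begin{lemma}\label{cost}
Let $A\ge1$ and $\eps=1/(32A)$. The cost
$$k(x,y)=\eps\min\{4d^2(x,y),\ \rho^2(x)+\rho^2(y)\}$$
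is at least $\eps d^2(x,y)/2$, is admissible, and satisfies \eqref{slope} with $\omega=A(1+\rho)^{-2}$.
\end{lemma}

\begin{proof}
Write $d=d(x,y)$. The lower bound follows from $d\le\rho(x)+\rho(y)$, and admissibility is then clear. The upper slope of a minimum is at most that of a term which attains it, so there are two cases.
\begin{itemize}
\item If the first term attains it, then $s_k\le8\eps d$ and $k=4\eps d^2$. Moreover $2d\le\rho(x)+\rho(y)\le2\rho(x)+d$, so that $d\le2\rho(x)$.
\item If the second term attains it, then $s_k\le2\eps\rho(x)$ and $k\ge\eps\rho^2(x)$.
\end{itemize}
In both cases $s_k^2\le16\eps k$ and $s_k\le16\eps\rho(x)$. Hence
\[
\omega(x)s_k^2\le\min\{16A\eps k,\ 256A\eps^2\}\le\tfrac12\min\{k,1\}\le1-e^{-k}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{halving} and of Theorem \ref{main}(1)}

For $f$ bounded and continuous, put
$$Qf(x)=\inf_{y\in E}\{f(y)+k(x,y)\},$$
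so that $\inf f\le Qf\le f$. Only points $y$ with $k(x,y)\le\sup f-\inf f$ matter, and for $x$ in a given ball they lie in a fixed compact set. Thus the infimum is attained, and $Qf$ is locally Lipschitz, hence differentiable almost everywhere.

Let $h=Q(f/2)$. Take a point $x$ where $h$ is differentiable, and $y$ such that $h(x)=f(y)/2+k(x,y)$. Using this same $y$ in the infima defining $Qf(x)$ and $h(z)$, we get
$$Qf(x)\le2h(x)-k(x,y),\qquad h(z)-h(x)\le k(z,y)-k(x,y)\quad(z\in E).$$
The second inequality shows that $|\nabla h(x)|\le s_k(x,y)$. The first one and \eqref{slope} therefore give, almost everywhere,
$$e^{Qf}\le e^{2h}\big(1-\omega|\nabla h|^2\big)=(e^h)^2-\omega|\nabla e^h|^2 .$$
Integrating, and applying \eqref{wp} to $g=e^h$, we obtain
$$\int e^{Qf}d\mu\le\Big(\int e^{Q(f/2)}d\mu\Big)^2 .$$
Iterate this inequality and use $Q(f/2^n)\le f/2^n$. As $f$ is bounded,
\begin{equation}\label{dual}
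\int e^{Qf}d\mu\le\lim_{n\to\infty}\Big(\int e^{f/2^n}d\mu\Big)^{2^n}=e^{\mu(f)} .
\end{equation}

Jensen's inequality now gives
$$\nu(Qf)\le H(\nu|\mu)+\log\int e^{Qf}d\mu\le H(\nu|\mu)+\mu(f).$$
By Kantorovich duality \cite[Theorem 5.10(i)]{Vil}, $\TT_k(\nu,\mu)$ is the supremum of $\nu(Qf)-\mu(f)$ over bounded continuous $f$. This proves Proposition \ref{halving}.

Under \eqref{lyap}, Lemmas \ref{weighted} and \ref{cost} supply the hypotheses of the proposition. Thus $\frac\eps2W_2^2(\nu,\mu)\le\TT_k(\nu,\mu)\le H(\nu|\mu)$, which is $W_2H(32A)$. \qed

\subsection{Proof of Theorem \ref{main}(2)}

As in \cite{CGW}, we use two classical facts. The first is the HWI inequality of Otto and Villani (\cite{OV}, \cite[Corollary 20.13]{Vil}). If $\mathrm{Ric}+\mathrm{Hess}\,V\ge K\,\mathrm{Id}$, if $g$ is locally Lipschitz, and if $\mu$ and $\nu=g^2\mu$ are probability measures with finite second moments, then
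\begin{equation}\label{hwi}
\Ent_\mu(g^2)\le2W_2(\nu,\mu)\sqrt{\EE(g)}-\frac K2W_2^2(\nu,\mu).
\end{equation}
The second is Rothaus' lemma \cite[Lemma 5.1.4]{BGL14}: for $g\in L^2(\mu)$,
$$\Ent_\mu(g^2)\le\Ent_\mu\big((g-\mu(g))^2\big)+2\Var_\mu(g).$$

Let $g$ be locally Lipschitz with $\mu(g^2)=1$ and $\EE(g)<\infty$, and let $\nu=g^2\mu$. Lemma \ref{hardy}, applied to $g$ and to $1$, shows that both second moments are finite and that
$$W_2^2(\nu,\mu)\le2\nu(\rho^2)+2\mu(\rho^2)\le\frac2c\big(\EE(g)+2b\big).$$
The right side of \eqref{hwi} is at most $\EE(g)+(1-K/2)W_2^2(\nu,\mu)$. With $M=(2-K)/c$ we get
$$\Ent_\mu(g^2)\le(1+M)\,\EE(g)+2bM\mu(g^2).$$
By homogeneity this holds for all locally Lipschitz $g\in L^2(\mu)$. Apply it to $g-\mu(g)$. Rothaus' lemma, together with the bound $\Var_\mu(g)\le A\,\EE(g)$ from Lemma \ref{weighted}, yields
$$\Ent_\mu(g^2)\le\big(1+M+2A(1+bM)\big)\,\EE(g),$$
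which is the logarithmic Sobolev inequality. \qed

\section{A further remark}

Liu \cite{Liu17} proved that the Lyapunov condition also implies the transportation-information inequality $W_2I$, with no assumption on the curvature. A pointwise version of Liu's argument deduces this from \eqref{dual}.

\begin{corollary}
Under \eqref{lyap} there is $C>0$ such that $W_2^2(g^2\mu,\mu)\le C\,\EE(g)$ for all locally Lipschitz $g\ge0$ with $\mu(g^2)=1$.
\end{corollary}

\begin{proof}
For $u\in\R$ and $t\ge0$ we have
$$ut^2\le e^u-1+(9+4u_+)(t-1)^2 .$$
For $t\le2$, this follows from $ut^2\le e^u+t^2\log t^2-t^2\le e^u-1+(t^2-1)^2$. For $t\ge2$, it follows from $t^2\le4(t-1)^2$ and $1\le(t-1)^2$.

Let $k$ be the cost of Lemma \ref{cost}, and let $f$ be bounded and continuous with $\mu(f)=0$. Then $\mu(e^{Qf})\le1$ by \eqref{dual}, and $Qf(x)\le\int k(x,y)\,d\mu(y)\le\eps(\rho^2(x)+b/c)$. Put $u=Qf$ and $t=g$, integrate, and take the supremum over $f$:
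$$\frac\eps2W_2^2(g^2\mu,\mu)\le\int\Big(9+\frac{4\eps b}c+4\eps\rho^2\Big)(g-1)^2d\mu .$$
To conclude, apply Lemma \ref{hardy} to $g-1$, and note that
\[
\int(g-1)^2d\mu=2\big(1-\mu(g)\big)\le2\Var_\mu(g)\le2A\,\EE(g).\qedhere
\]
\end{proof}

Inserting this bound into \eqref{hwi} gives Theorem \ref{main}(2) at once, so Rothaus' lemma can be avoided as well.

\end{document}
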